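\documentclass[a4paper,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{microtype}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{brownscriterion}{Brown's Criterion}
\newtheorem*{nervelemma}{Nerve Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Poset}{\mathcal{P}}
\newcommand{\realize}[1]{\lvert{#1}\rvert}
\DeclareMathOperator{\F}{F}

\begin{document}

\title{A short proof that the groups $sV$ are of type~$\F_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fluch, Marschler, Witzel, and
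Zaremsky that every Brin--Thompson group~$sV$ is of type~$\F_\infty$.
We work in the usual poset for~$sV$ and build each descending link
from a contractible subposet by coning off long open intervals.  Every
such interval is contractible or a homotopy sphere of large dimension.
No Stein space and no matching complexes are needed.
\end{abstract}

\maketitle
\thispagestyle{empty}

\noindent A group has \emph{type~$\F_\infty$} if one of its
classifying spaces has all skeleta finite.  Brown~\cite{brown87}
established this property for Thompson's group~$V$.  For Brin's higher
dimensional analogues~$sV$~\cite{brin04}, it was obtained by
Kochloukova, Mart\'inez-P\'erez, and Nucinkis~\cite{kochloukova13} when
$s=2,3$, and by Fluch, Marschler, Witzel, and Zaremsky~\cite{fluch13}
in general.  The purpose of this note is to give a simpler proof of
their theorem.

\begin{maintheorem}
For every $s\ge1$, the group $sV$ has type~$\F_\infty$.
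\end{maintheorem}

The group $sV$ acts on a contractible poset~$\Poset$, and the whole
difficulty is to show that the descending link $L(x)=\{y\mid y<x\}$ is
highly connected when $x$ is high up in~$\Poset$.  In~\cite{fluch13}
the poset is first replaced by a Stein space.  A part of each new
descending link is then identified with a matching complex, whose
connectivity is derived from that of the matching complex of a complete
graph, and the rest is attached using a second, lexicographic Morse
function.  This method was extended
in~\cite{martinez16,thumann17,belk22}.  Other proofs are due to
Li~\cite{li21}, who uses Garside categories, and to Farley and
Hughes~\cite{farley24,farley23}.  Farley~\cite{farley23} treats the
descending links of a Stein-type complex by an induction based on the
nerve theorem.

We stay in $\Poset$ and make two observations, each of which comes from
a cover whose nerve is a simplex or the boundary of a simplex.  First,
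if $y<x$ is far from~$x$, then the open interval $(y,x)$ is highly
connected.  Second, all $y<x$ that are close to~$x$ lie in a
contractible upper set $U\subseteq L(x)$.  Since $L(x)$ arises from~$U$
by coning off the intervals $(y,x)$ with $y\notin U$, it is highly
connected.  There is no induction on the connectivity, and no auxiliary
complex has to be analyzed.  Beyond elementary homotopy theory we quote
only Brown's Criterion and the Nerve Lemma.

Both observations have precedents.  The first is a quantitative form of
the lemma behind Stein's construction; see \cite{stein92},
\cite[Section~4]{brown92}, and \cite[Lemma~2.4]{fluch13}.  Its proof is
the standard crosscut argument~\cite[Section~10]{bjorner95}.  The second
uses a fixed stock of disjoint mergings, as does the lemma of Belk and
Forrest on grounded flag complexes~\cite[Section~6]{belk16}.  The plan
of reducing to small mergings and then contracting these is already
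present in~\cite{kochloukova13}.  What we add is that the dimensions of
the intervals alone accomplish this reduction, for all~$s$ at once.

Section~\ref{sec:groups} sets up the group and the poset.  We determine
the homotopy types of intervals in Section~\ref{sec:intervals}, and in
Section~\ref{sec:links} we treat the descending links and finish the
proof.

% --------------------------------------------------------------------

\section{The groups and the poset}
\label{sec:groups}

The material in this section is standard.  Fix $s\ge1$.  Topological
terms applied to a poset~$Q$ refer to its realization~$\realize{Q}$,
the simplicial complex of finite chains in~$Q$.  The empty space is the
sphere of dimension~$-1$, and $(-1)$-connected means non-empty.  We
write $\#A$ for the cardinality of a set~$A$.

\subsection{Bricks and dyadic maps}

Let $C=(\{0,1\}^{\N})^s$ be the Cantor cube.  We compose self-maps
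of~$C$ by juxtaposition, from right to left.  A tuple
$u=(u_1,\dots,u_s)$ of finite binary words defines a \emph{prefix map}
\[
u\colon C\to C,\qquad
(\xi_1,\dots,\xi_s)\mapsto(u_1\xi_1,\dots,u_s\xi_s).
\]
We say that $u$ has \emph{depth}~$\ell$ if each $u_i$ has
length~$\ell$.  The image $uC$ is called a \emph{brick}, and it
determines~$u$.  A non-empty intersection of bricks is a brick.  Let
$0_i$ and $1_i$ be the prefix maps that put $0$, respectively~$1$, in
front of the $i$th coordinate and leave the others alone.  The bricks
$u0_iC$ and $u1_iC$ are the \emph{halves of $uC$ in direction~$i$}.

\begin{definition}
The \emph{Brin--Thompson group} $sV$ consists of the bijections~$g$
of~$C$ for which there are partitions $u^1C,\dots,u^rC$ and
$v^1C,\dots,v^rC$ of~$C$ into bricks with $gu^j=v^j$ for all~$j$.
\end{definition}

Binary expansion translates this into the description by subdivisions
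of $[0,1]^s$ used in~\cite{fluch13}.

Call an injective map $a\colon C\to C$ \emph{dyadic} if, for
some~$\ell$, the map $au$ is a prefix map for every $u$ of
depth~$\ell$.  Then $au$ is a prefix map whenever all words in~$u$ have
length at least~$\ell$.  Consequently, composites of dyadic maps are
dyadic.  Prefix maps are dyadic, and $sV$ is the set of bijective
dyadic maps.

\subsection{The poset $\Poset$}

A \emph{frame} is a finite set $x$ of dyadic maps whose images are
pairwise disjoint and cover~$C$.  Its \emph{height} is $t(x)=\#x$.  To
\emph{halve} $a\in x$ in direction~$i$ is to replace $a$ by the two
maps $a0_i$ and~$a1_i$.  This produces a frame of height $t(x)+1$.

\begin{definition}
Let $\Poset$ be the set of frames, with $y\le x$ if $x$ can be reached
from~$y$ by a finite sequence of halvings.  Let $\Poset^{\le n}$ be the
subposet of frames of height at most~$n$.
\end{definition}

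The group $sV$ acts on $\Poset$ by $gx=\{ga\mid a\in x\}$, preserving
the order and the height.  This is the poset of
\cite{brown87,kochloukova13}, written in the manner
of~\cite{farley24}.  For $s\ge3$ there are partitions into bricks that
cannot be produced by halving, see \cite[Section~1]{belk22}.  It will
matter in Section~\ref{sec:intervals} that our order is generated by
halvings.

\begin{observation}
\label{obs:contractible}
The poset $\Poset$ is contractible.
\end{observation}

\begin{proof}
Halving all members of a frame often enough in all directions yields a
frame of prefix maps.  Further halvings lead to the frame of all prefix
maps of depth~$N$, for any sufficiently large~$N$.  Hence every finite
subset of $\Poset$ has an upper bound, and every finite subcomplex of
$\realize{\Poset}$ lies in a cone.
\end{proof}

\begin{observation}
\label{obs:action}
Simplex stabilizers in $sV$ are finite, and each
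$\realize{\Poset^{\le n}}$ has finitely many orbits of simplices.
\end{observation}

\begin{proof}
The stabilizer of a simplex fixes its vertices, since they have
distinct heights.  The stabilizer of a frame~$x$ permutes the finite
set~$x$ faithfully, since the images of the members of $x$ cover~$C$.

Given frames $\{a_1,\dots,a_r\}$ and $\{b_1,\dots,b_r\}$, let $g$ be
the bijection of~$C$ with $ga_j=b_j$ for all~$j$.  If $u$ ranges over
the prefix maps of a large depth, then the $a_ju$ and the $b_ju$ are
prefix maps whose images form two partitions of~$C$.  So $g\in sV$, and
there is a single orbit of frames of each height.  Finally, only
finitely many frames of height at most~$n$ lie above a given frame.
\end{proof}

We will apply the following case of \cite[Corollary~3.3]{brown87} to
the filtration of $\realize{\Poset}$ by the $\realize{\Poset^{\le n}}$.

\begin{brownscriterion}
Suppose that a contractible $G$-CW-complex with finite cell stabilizers
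is the union of invariant subcomplexes $X_1\subseteq X_2\subseteq\cdots$,
each with finitely many orbits of cells.  If for every~$k$ the pair
$(X_n,X_{n-1})$ is $k$-connected for all large~$n$, then $G$ has
type~$\F_\infty$.
\end{brownscriterion}

% --------------------------------------------------------------------

\section{Intervals in the poset}
\label{sec:intervals}

A subset of a poset is an \emph{upper set} if, along with any element,
it contains all larger ones.  If a poset is covered by upper sets, then
its realization is covered by their realizations, because a chain lies
in any upper set containing its least element.  The nerve theorem
\cite[Theorem~10.6]{bjorner95} therefore takes the following form.

\begin{nervelemma}
Let a poset $Q$ be the union of finitely many upper sets $Q_j$,
$j\in I$.  Suppose that for each non-empty $J\subseteq I$ the
intersection $\bigcap_{j\in J}Q_j$ is empty or contractible.  Then $Q$
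is homotopy equivalent to the \emph{nerve}, the complex whose simplices
are the sets $J$ for which this intersection is non-empty.
\end{nervelemma}

Each frame partitions $C$ into the images of its members.  Above a
fixed frame, these partitions determine the order.

\begin{lemma}
\label{lem:refine}
Let $z$ and $w$ be frames with a common lower bound~$y$.  Then $z\le w$
if and only if the partition given by~$w$ refines the one given by~$z$.
\end{lemma}

\begin{proof}
Only the ``if'' part needs proof.  A frame above $y$ consists of maps
$au$ with $a\in y$ and $u$ a prefix map, so it amounts to one partition
of $C$ into bricks~$uC$ for each $a\in y$.  Fix~$a$, and let $Z$
and~$W$ be these partitions for $z$ and~$w$.  Then $W$ refines~$Z$, and
we must show that $W$ can be reached from $Z$ by halving bricks.

Since $y\le w$, there is a sequence of halvings
$\{C\}=W_0,W_1,\dots,W_r=W$.  Let $W_j'$ consist of the non-empty
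intersections of a brick of~$W_j$ with a brick of~$Z$.  When a brick is
halved in direction~$i$, any brick inside it either lies in one of the
halves or is cut into its own two halves in direction~$i$.  So
$W_{j+1}'$ arises from $W_j'$ by zero or more halvings.  As $W_0'=Z$
and $W_r'=W$, we are done.
\end{proof}

For $y\le x$ write $(y,x)=\{w\mid y<w<x\}$ and
$[y,x)=\{w\mid y\le w<x\}$.  We measure how far $y$ is from $x$ by
$\#(x\setminus y)$, the number of members of~$x$ that do not belong
to~$y$.

\begin{lemma}
\label{lem:interval}
If $y<x$, then $(y,x)$ is contractible or homotopy equivalent to a
sphere of dimension at least $2^{-s}\,\#(x\setminus y)-2$.
\end{lemma}

\begin{proof}
The possible halvings of $y$ are indexed by the pairs
$e=(a,i)\in y\times\{1,\dots,s\}$.  Let $y_e$ be the result of the
halving~$e$.  More generally, for a non-empty set $T$ of such pairs,
let $y_T$ be the frame obtained by cutting each $a\in y$ into a grid,
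with one cut in each direction~$i$ such that $(a,i)\in T$.  Thus, if
there are $d$ such directions $i$, then $a$ is replaced by the $2^d$
maps $a\prod_i\varepsilon_i$ with $\varepsilon_i\in\{0_i,1_i\}$.
Clearly $y<y_T$, and $y_T<y_{T'}$ if $T\subsetneq T'$.  The partition
given by $y_T$ is the coarsest common refinement of those given by the
$y_e$ with $e\in T$.  By Lemma~\ref{lem:refine}, every frame~$w$
therefore satisfies
\begin{equation}
\label{eq:join}
y_T\le w\quad\Longleftrightarrow\quad y_e\le w\text{ for all }e\in T.
\end{equation}

Let $S=\{e\mid y_e\le x\}$.  Any frame $w>y$ lies above some $y_e$,
namely the first step in a sequence of halvings from $y$ to~$w$.  Hence
$S$ is non-empty, and $(y,x)$ is the union of the upper sets $[y_e,x)$
with $e\in S$.  For non-empty $T\subseteq S$, \eqref{eq:join} gives
$y_T\le y_S\le x$ and
\[
\bigcap_{e\in T}\,[y_e,x)=[y_T,x).
\]
This poset has a least element, and so is contractible, unless $T=S$
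and $y_S=x$, in which case it is empty.

We apply the Nerve Lemma.  If $y_S\ne x$, the nerve is the full simplex
on~$S$, so $(y,x)$ is contractible.  If $y_S=x$, the nerve is the
boundary of that simplex, a sphere of dimension $\#S-2$.  In this case
$x$ arises by cutting at most $\#S$ members of~$y$ into at most $2^s$
pieces each, so $\#(x\setminus y)\le 2^s\,\#S$.
\end{proof}

For example, let $s=2$, let $y=\{\mathrm{id}\}$, and let $x$ consist of
the four prefix maps of depth~$1$.  Then $(y,x)$ consists of the two
halvings of~$y$ and is a $0$-sphere.  If a member of $x$ is halved once
more, the interval becomes contractible.

% --------------------------------------------------------------------

\section{Descending links and proof of the Main Theorem}
\label{sec:links}

We need only the following simple case of the Morse lemma
of~\cite{bestvina97}.

\begin{lemma}
\label{lem:morse}
Let $Q$ be a poset with a bounded, strictly increasing function
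$h\colon Q\to\Z$, let $U\subseteq Q$ be an upper set, and let $k\ge0$.
If $Q_{>y}=\{w\in Q\mid w>y\}$ is $(k-1)$-connected for every
$y\in Q\setminus U$, then the pair $(\realize{Q},\realize{U})$ is
$k$-connected.
\end{lemma}

\begin{proof}
Add the elements of $Q\setminus U$ to $U$ one level at a time, in order
of decreasing~$h$.  Elements on the same level are incomparable.  When
$y$ is added, all elements above it are already present, and no element
below it is, because $U$ is an upper set.  So adding $y$ cones off the
$(k-1)$-connected subcomplex $\realize{Q_{>y}}$.  Up to homotopy, this
attaches only cells of dimension greater than~$k$.
\end{proof}

Fix a frame~$x$, with \emph{descending link}
$L(x)=\{y\in\Poset\mid y<x\}$.  Suppose that $t(x)\ge2m$, where
$m\ge1$, and choose distinct members $a_1,b_1,\dots,a_m,b_m$ of~$x$.
Merge $a_j$ and $b_j$ to the map $c_j\colon C\to C$ defined by
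\[
c_j0_1=a_j\qquad\text{and}\qquad c_j1_1=b_j.
\]
This map is dyadic, because $a_j$ and $b_j$ are dyadic and have
disjoint images.  Put
\[
U_j=\{y\in L(x)\mid c_j\in y\text{ or }\{a_j,b_j\}\subseteq y\}
\qquad\text{and}\qquad U=U_1\cup\dots\cup U_m.
\]

\begin{lemma}
\label{lem:U}
The set $U$ is a contractible upper set of~$L(x)$.
\end{lemma}

\begin{proof}
Let $y\in U_j$, and consider any sequence of halvings from $y$ to~$x$.
The only members of $x$ with image in $c_jC$ are $a_j$ and~$b_j$.  So
if $c_j\in y$, exactly one halving takes place in $c_jC$, and it
replaces $c_j$ by $a_j$ and~$b_j$.  If $a_j,b_j\in y$, none takes place
there.  In particular $U_j$ is an upper set of $L(x)$, and so is~$U$.

By the Nerve Lemma it suffices to show that
$U_J=\bigcap_{j\in J}U_j$ is contractible for every non-empty
$J\subseteq\{1,\dots,m\}$, since the nerve is then a simplex.  For
$y\in U_J\cup\{x\}$, let $\bar y$ be the frame obtained from $y$ by
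replacing $a_j$ and $b_j$ with $c_j$ for each $j\in J$ such that
$c_j\notin y$.  Then $\bar y\le y$ and $\bar y\in U_J$; for $y=x$ this
uses that $J$ is non-empty.  Suppose that $y\le z$ in $U_J\cup\{x\}$.
Take a sequence of halvings from $y$ to~$z$ and omit the halvings of
the $c_j$ with $j\in J$.  By the previous paragraph, what remains leads
from $\bar y$ to~$\bar z$.  Thus $y\mapsto\bar y$ preserves the order,
and
\[
y\ge\bar y\le\bar x\qquad\text{for all }y\in U_J.
\]
Order-preserving maps that are pointwise comparable are homotopic
\cite[Section~1.3]{quillen78}, so the identity of $U_J$ is homotopic to
the constant map with value~$\bar x$.
\end{proof}

\begin{proposition}
\label{prop:link}
If $k\ge0$ and $t(x)\ge2^{s+1}(k+2)$, then $L(x)$ is $k$-connected.
\end{proposition}

\begin{proof}
Form $U$ as above with $m=2^s(k+2)$.  A frame $y\in L(x)\setminus U$
lacks at least one of $a_j$ and $b_j$ for every~$j$, so
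$\#(x\setminus y)\ge m$.  By Lemma~\ref{lem:interval}, the poset
$L(x)_{>y}=(y,x)$ is contractible or homotopy equivalent to a sphere of
dimension at least~$k$.  Either way it is $(k-1)$-connected.
Lemma~\ref{lem:morse} with $h=t$ shows that the pair
$(\realize{L(x)},\realize{U})$ is $k$-connected, and $U$ is
contractible by Lemma~\ref{lem:U}.
\end{proof}

\begin{proof}[Proof of Main Theorem]
Let $k\ge0$ and $n\ge2^{s+1}(k+2)$.  Apply Lemma~\ref{lem:morse} to
$Q=\Poset^{\le n}$ with the order reversed, the function $h=-t$, and
the upper set $\Poset^{\le n-1}$.  For a frame $x$ of height~$n$, the
poset $Q_{>x}$ is $L(x)$ with the order reversed, which is
$k$-connected by Proposition~\ref{prop:link}.  Hence the pair
$(\realize{\Poset^{\le n}},\realize{\Poset^{\le n-1}})$ is
$(k+1)$-connected.  Observations~\ref{obs:contractible}
and~\ref{obs:action} supply the remaining hypotheses of Brown's
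Criterion, so $sV$ has type~$\F_\infty$.
\end{proof}

% --------------------------------------------------------------------

\end{document}
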